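\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\l{\lambda}\def\s{\sigma}\def\L{\Lambda}\def\o{\omega}
\def\CC{{\mathbb C}}\def\FF{{\mathbb F}}\def\MM{{\mathbb M}}
\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\la{\langle}\def\ra{\rangle}
\def\vnat{V^\natural}
\def\fg{{\mathfrak g}}\def\ft{{\mathfrak t}}
\def\bi{{\bf i}}\def\bj{{\bf j}}\def\bk{{\bf k}}
\def\tr{{\rm tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large Moonshine paths from all nine nodes, and from\\[3pt]
abelian subgroups of $E_8(\CC)$, to the monster}

\bigskip Claude. Autonomous unpublished manuscript
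\end{center}

\begin{abstract}
Griess and Lam built a path from the $3C$-node of the extended $E_8$-diagram to a pair of $2A$-involutions in the Monster. We give one kind of path which serves all nine nodes. We then replace the node by an arbitrary abelian subgroup $A$ of $E_8(\CC)$ with finite centralizer. The elements of $A$ index a family of Ising vectors. We prove that the vertex operator algebra generated by this family embeds in the moonshine module if and only if $A$ is neither $\ZZ_4^3\times\ZZ_2^2$ nor $\ZZ_6^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The product of two $2A$-involutions of the Monster $\MM$ lies in one of nine classes. McKay \cite{Mc} saw that these classes can be placed on the extended $E_8$-diagram so that the order of each class is the label of its node:
\[
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3C\\
&&&&&&&&&&|\\
1A&-&2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B .
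\end{array}
\]
Glauberman and Norton \cite{GN} added that certain centralizers of such pairs resemble half of the Weyl group of the diagram which remains when the node is deleted.

Lam, Yamada and Yamauchi \cite{LYY1,LYY2} attached to each node two Ising vectors in the lattice vertex operator algebra (VOA) $V_{EE_8}$, where $EE_8=\sqrt2E_8$. The nine VOAs generated by these pairs are known to embed in the moonshine module $\vnat$; see \cite{LYY2,LM} and also \cite{Sa}. Griess and Lam asked for an explicit path from a node to the Monster. They found one for $3C$ \cite{GL1}, and later for $5A$ \cite{GL2} and for $3A$ and $6A$ \cite{GL3}. Each of these paths moves the pair into $V_\L^+$, where $\L$ is the Leech lattice, and each needs its own study of a pair of $EE_8$-sublattices. The half Weyl group for $1A$ was explained in \cite{LS}. A configuration of nine Ising vectors of pure $3C$ type was studied by Chen and Lam \cite{CL}.

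In this article we leave the pair where it is and orbifold by a symmetry which fixes it. This works for every node. It also carries much larger families of Ising vectors into $\vnat$, and for abelian groups with finite centralizer we find exactly which families can be carried.

\subsection{Summary of results}

Let $E$ be the $E_8$-lattice, $G=Aut(V_E)=E_8(\CC)$, and ${\cal V}=V_E\otimes V_E$. The commutant in $\cal V$ of the diagonal affine algebra has central charge $\frac12$. Call its conformal vector $e$. For $g\in G$, a subset $S\subseteq G$ and a subgroup $A\le G$, put
\[
e_g=(g\otimes1)e,\qquad U(S)=subVOA\la e_g\mid g\in S\ra,\qquad
X(A)={\cal V}^{\{a\otimes a\,\mid\, a\in A\}} .
\]
Then $U(C_G(A))\le X(A)$. An {\it embedding} is an injective homomorphism of vertex algebras which preserves weights.

Deleting a node $nX$ leaves a basis of a sublattice $K$ of index $n$ in $E$. Let $r$ be a character of $E$ with kernel $K$, viewed as an element of $G$. The conjugates of $r$ are said to have {\it type} $nX$. The pair of \cite{LYY1,GL1} is $e,e_r$. It lies in $V_M$, where $M=\{(x,-x)\mid x\in E\}\cong EE_8$.

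\begin{thm}\label{mainA}
Let $h\in O(M)$ and let $\hat h\in Aut(V_M)$ be a lift of $h$. The fixed point subVOA $V_M^{\hat h}$ embeds in $\vnat$ if and only if $h$ is fixed point free.

For each of the nine nodes $nX$, a Coxeter element $h$ of $K$ is fixed point free and has a lift which fixes $e$ and $e_r$. The Miyamoto involutions of their images in $\vnat$ have product in the class $nX$.
\end{thm}

An obvious necessary condition for $U(S)$ to embed in $\vnat$ is that its weight one space vanish. The best possible extension of McKay's observation would say that this condition is sufficient. It holds for $X(A)$, and hence for $U(A)$, whenever $A$ is abelian with finite centralizer. The next theorem decides all these cases. It shows that the condition is not sufficient, and that there are just two exceptions among these groups.

\begin{thm}\label{mainB}
Let $A$ be an abelian subgroup of $E_8(\CC)$ with finite centralizer. The following are equivalent.

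{\rm(a)} $X(A)$ embeds in $\vnat$.

{\rm(b)} $U(A)$ embeds in $\vnat$.

{\rm(c)} $A$ contains an elementary abelian subgroup with finite centralizer.

{\rm(d)} No element of $A$ has type $4B$ or $6A$.

{\rm(e)} $A$ is isomorphic to neither $\ZZ_4^3\times\ZZ_2^2$ nor $\ZZ_6^3$.
\end{thm}

If the centralizer of an abelian group $A$ is infinite, then $X(A)$ has nonzero weight one space. So the theorem settles (a) for all abelian subgroups. It also gives a McKay correspondence for whole groups.

\begin{coro}\label{mainC}
Let $\Gamma$ be one of the maximal abelian subgroups
\[
\ZZ_2^9,\quad \ZZ_2^8,\quad \ZZ_4\times\ZZ_2^6,\quad \ZZ_3^5,\quad \ZZ_5^3
\]
of $E_8(\CC)$, or the nonabelian subgroup $2^{5+10}$. There is an injection $g\mapsto x_g$ of $\Gamma$ into the class $2A$ of $\MM$ such that, for all $g,k\in\Gamma$,
\[
x_gx_kx_g=x_{gk^{-1}g},\qquad\text{and the class of $x_gx_k$ is the type of $g^{-1}k$.}
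\]
For every other maximal abelian subgroup $A$, the VOA $U(A)$ does not embed in $\vnat$.
\end{coro}

Thus the $3C$-pair of \cite{GL1} is part of a family of $243$ involutions, and the $5A$-pair is part of a family of $125$ involutions, any two of which have product in $5A$.

\subsection{The steps of the proof}

\noindent{\bf Step I.} Section \ref{sec2} computes inner products and Miyamoto involutions for the $e_g$. It reduces our embeddings to a lattice problem: to extend a given isometry of a sublattice of $\L$ to a suitable fixed point free isometry of $\L$. The last step, from $V_\L$ to $\vnat$, is Carnahan's theorem on cyclic orbifolds \cite{Ca}.

\medskip\noindent{\bf Step II.} Section \ref{sec3} defines five abelian groups $H_2,\dots,H_6$ and five lattices $L_2,\dots,L_6$. For $p=2,3,5$, one gluing of three lattices of rank $8$ solves the extension problem for $L_p$. For $p=3$ it gives the Leech overlattice of $(A_2\otimes E_8)\perp\sqrt3E_8$ without the triality argument of \cite{GL1}.

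The $L_m$ are diagonal lattices in the sense of \cite{GL4}, and their embeddings in $\L$ were known. What matters here is whether the isometry extends. The gluing is modeled on Turyn's construction; see \cite{LeM,Ne}. The case $p=2$ is essentially contained in \cite{Sh}.

\medskip\noindent{\bf Step III.} Section \ref{sec4} proves Theorem \ref{mainA}. Coxeter elements already occur in \cite{LM,GL1}. Here the Coxeter element is the symmetry by which we orbifold. We also show that exactly half of the Weyl group of $K$ acts at the stage $V_\L$, for all nine nodes (Proposition \ref{half}). That is a statement about $V_\L$ only. The corresponding statement in $\MM$ fails for $6A$ \cite{GL3}, and we do not study it.

\medskip\noindent{\bf Step IV.} Section \ref{sec5} reduces Theorem \ref{mainB} to the five groups $H_m$, using the classification in \cite{DE}. Section \ref{sec6} shows that $U(H_4)$ and $U(H_6)$ do not embed, because an embedding would produce an impossible arrangement of $EE_8$-sublattices of $\L$. We do not decide the embedding problem for an arbitrary subset of $G$.

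\subsection{Notation and terminology}

Groups act on the left. A {\it root} is a vector of norm $2$. An isometry is {\it fixed point free} if it does not have the eigenvalue $1$. The published results which we use are stated in the appendix as (Q1)--(Q6).

\begin{center}
\begin{tabular}{|c|l|}\hline
{\bf Notation}&{\bf Explanation}\\ \hline\hline
$\fg$, $\chi$& the Lie algebra $(V_E)_1$, and the character of $G$ on it\\ \hline
$T$, $\ft$, $W$& the torus $Hom(E,\CC^\times)$, its Lie algebra, and $W=O(E)$\\ \hline
$\o$, $\o_N$& the Virasoro elements of $\cal V$ and of $V_N$\\ \hline
$u\cdot v$, $(u,v)$& $u_{(1)}v$ and $u_{(3)}v$, for $u,v$ of weight $2$\\ \hline
$\l\mu$& the weight $2$ vector $\l(-1)\mu(-1){\bf 1}$\\ \hline
$\tau_u$& the Miyamoto involution of an Ising vector $u$\\ \hline
$t_N$& the isometry which is $-1$ on $N$ and $1$ on $N^\perp$\\ \hline
$\Phi_n$& the $n$-th cyclotomic polynomial\\ \hline
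\end{tabular}
\end{center}

\section{McKay's diagram and Ising vectors}\label{sec2}

The following table gives, for each node, the trace $\chi(r)$ and the characteristic polynomial of a Coxeter element of $K$.
\[
\begin{array}{c|c|r|l}
\text{node}&K&\chi(r)&\text{Coxeter element}\\ \hline
1A&E_8&248&\Phi_{30}\\
2A&E_7+A_1&24&\Phi_2^2\Phi_{18}\\
3A&E_6+A_2&5&\Phi_3^2\Phi_{12}\\
4A&D_5+A_3&0&\Phi_2^2\Phi_4\Phi_8\\
5A&A_4+A_4&-2&\Phi_5^2\\
6A&A_5+A_2+A_1&-3&\Phi_2^2\Phi_3^2\Phi_6\\
4B&A_7+A_1&-4&\Phi_2^2\Phi_4\Phi_8\\
2B&D_8&-8&\Phi_2^2\Phi_{14}\\
3C&A_8&-4&\Phi_3\Phi_9
\end{array}
\]

Let $\{a_i\}$ and $\{a^i\}$ be dual bases of $\fg$ for the form $a_{(1)}b$. The Sugawara formula at levels $1$ and $2$ gives
\begin{equation}\label{eg}
e_g=\tfrac1{32}\Big(\o-\sum_i ga_i\otimes a^i\Big).
\end{equation}
In particular $e$ is fixed by all $g\otimes g$, and $g\mapsto e_g$ is injective. Choose Chevalley root vectors $E_\a$, and put $y_\a=-E_\a\otimes E_{-\a}$. This is a multiple of $e^{(\a,-\a)}$, and $y_\a\cdot y_\b=y_{\a+\b}$ when $\la\a,\b\ra=-1$. For $t\in T$, formula \eqref{eg} becomes
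\begin{equation}\label{et}
e_t=\tfrac1{16}\o_M+\tfrac1{32}\sum_{\a\ \rm root}t(\a)\,y_\a .
\end{equation}
So $e$ is the Ising vector $e_M$ of \cite{DLMN,GL1}. If $g\in N_G(T)$ induces $w\in W$, then $e_g$ has the same shape, with $M$ replaced by $\{(wx,-x)\mid x\in E\}$.

\begin{lem}\label{basic}
For $g,k\in G$ we have $\tau_{e_g}(e_k)=e_{gk^{-1}g}$ and $(e_g,e_k)=2^{-10}(8+\chi(g^{-1}k))$.
\end{lem}

\begin{proof}
By \eqref{eg}, $e_{(1)}$ acts as $0$ on $a\otimes{\bf1}+{\bf1}\otimes a$ and as $\frac1{16}$ on $a\otimes{\bf1}-{\bf1}\otimes a$. These vectors generate $\cal V$, so $\tau_e$ interchanges the two tensor factors. Hence $\tau_{e_g}=(g\otimes g^{-1})\tau_e$, and
\[
\tau_{e_g}(e_k)=(g\otimes g^{-1}k)e=(gk^{-1}g\otimes1)e .
\]
The inner product follows from \eqref{eg} and $(\o,\o)=8$.
\end{proof}

\begin{lem}\label{label}
Let $\iota$ embed a subVOA containing $e_g$ and $e_k$ in $\vnat$, and put $x_g=\tau_{\iota e_g}$. Then $x_gx_kx_g=x_{gk^{-1}g}$. If $g^{-1}k$ has type $nX$, then $x_gx_k\in nX$.
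\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{basic}. The numbers $8+\chi(r)$ from the table agree with those in (Q1), and they separate all nodes except $3C$ and $4B$. Finally, $(x_gx_k)^3=1$ if and only if $gk^{-1}g=kg^{-1}k$, that is, if and only if $(g^{-1}k)^3=1$.
\end{proof}

Call $\s\in O(\L)$ {\it good} if it is fixed point free and its Frame shape $\prod k^{a_k}$ satisfies $\sum a_k/k<0$. A fixed point free element of prime order $p$ is good, since its Frame shape is $p^d/1^d$.

\begin{lem}\label{lift}
Let $\s\in O(\L)$ be good and let $L$ be a $\s$-invariant sublattice. For every lift $\hat\d\in Aut(V_L)$ of $\d=\s|_L$, the VOA $V_L^{\hat\d}$ embeds in $\vnat$.
\end{lem}

\begin{proof}
A lift $\hat\s$ to $V_\L$ restricts to a lift of $\d$. Two lifts of $\d$ differ by an element of $Hom(L,\CC^\times)$. Since $1-\d$ is invertible on $\CC\otimes L$, they are conjugate under that torus. So $V_L^{\hat\d}\cong V_L^{\hat\s}\le V_\L^{\hat\s}$. Now use (Q4).
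\end{proof}

\section{Overlattices and gluing}\label{sec3}

\subsection{Five abelian groups}

\begin{nota}\label{five}
For $m=2,\dots,6$ we define a fixed point free $h\in W$ of order $m$ and a lattice $J$ with $(1-h)E\le J\le E$.

For $m=2$, let $h=-1$ and let $J/2E$ be any maximal totally singular subspace of $E/2E$. For $m\ge3$, let $J=(1-h)E$, with $h$ as follows.

For $m=3,5,6$, let $h$ be a Coxeter element of a root sublattice of type $A_2^4$, $A_4^2$, $A_5+A_2+A_1$ respectively.

For $m=4$, let $\cal O$ be the ring of Hurwitz quaternions, with $\la u,v\ra=Re(u\bar v)$. Let ${\cal P}=(1+\bi){\cal O}\cong D_4$, so that ${\cal P}^2=2\cal O$. Take
\[
E=\{(u,v)\in{\cal O}^2\mid u-v\in{\cal P}\},\qquad h(u,v)=(\bi u,-v).
\]
Then $J=\{((1-\bi)u,2v)\mid (u,v)\in E\}$.

In all cases, let $D\le T$ be the group of characters which are trivial on $J$, and let $\hat h\in N_G(T)$ be a lift of $h$. Put
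\[
H_m=\la D,\hat h\ra,\qquad L_m=\{(x,y)\in E\perp E\mid x+y\in J\},
\]
and $\d=(h,h)$, $\hat\d=\hat h\otimes\hat h$.
\end{nota}

The indices $|E:J|$ are $16,81,64,25,36$ for $m=2,\dots,6$. The group $H_m$ is abelian of order $m|E:J|$, because $h$ centralizes $D$ and $\hat h^m\in D$. (Every lift of $-1$ is an involution.) Also
\begin{equation}\label{XL}
M\le L_m,\qquad X(H_m)=V_{L_m}^{\hat\d}.
\end{equation}

For $m=4,6$ we shall need the lattice $F=E\cap\ker(h+1)$. For $m=4$ it is $0\perp{\cal P}\cong D_4$. For $m=6$ it has rank $2$. It contains a root $a$ of the component $A_1$ and the root $\frac12((1,-1,1,-1,1,-1)-a)$, which glues $A_5$ to $A_1$. So in this case $F\cong A_2$.

\begin{lem}\label{rootless}
{\rm(i)} $J$ has no roots, and $H_m$ has finite centralizer.

{\rm(ii)} If $m\ge3$, every lattice $J'$ with $J<J'\le E$ has a root.

{\rm(iii)} If $m=3$, the roots in a nonzero coset of $J$ form one $h$-orbit. If $m=4$, exactly $16$ elements of $E/J$ have order at most $2$.
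\end{lem}

\begin{proof}
(i) For $m=2$ there are no roots by definition. For $m=4$, consider $((1-\bi)u,2v)\ne0$. Either $v\neq0$, or $v=0$ and $u\in\cal P$. In both cases the norm is at least $4$.

For $m=3,5,6$, recall that $1-h$ maps $A_n^*$ onto $A_n$. So a root of $J$ is a root $\epsilon_i-\epsilon_j$ of one component $A_n$. Its preimage under $1-h$ lies in $E$, and it lies in the nonzero class $\pm(j-i)$ of $A_n^*/A_n$. This is impossible, since $A_n$ has no proper even overlattice for $n\le5$.

Therefore $\fg^D=\ft$, and $\fg^{H_m}=\ft^h=0$.

(ii), (iii) Let $m=3$. Then $1-h$ triples norms, so two roots in one coset of $J$ have inner product at most $-1$. A coset thus contains at most three roots. Hence the $240$ roots meet all $80$ nonzero cosets, each in one $h$-orbit.

An even lattice of rank $8$ without roots has determinant at least $2^8$, by Blichfeldt's bound \cite[Ch.~1]{CS}. So a rootless $J'$ has index at least $16$ in $E$. This settles $m=5$. For $m=6$ it shows that a rootless $J'>J$ would contain an element of order $2$ of $E/J$. There are three such elements, and they are represented by the roots of $F$.

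Let $m=4$. We have $2(u,v)\in J$ if and only if $u,v\in\cal P$, and $|{\cal P}\perp{\cal P}:J|=16$. The roots $(0,v)$ lie in $12$ cosets of $J$, because $(0,w)\in J$ only for $w\in2\cal P$. The roots $(u,0)$ lie in $3$ further cosets, because $(w,0)\in J$ only for $w\in2\cal O$. So every element of order $2$ in the $2$-group $E/J$ is represented by a root.
\end{proof}

\subsection{The gluing}

\begin{thm}\label{glue}
Let $p\in\{2,3,5\}$. There is an embedding of $L_p$ in the Leech lattice such that $\d$ extends to a fixed point free isometry of order $p$. Consequently $X(H_p)$ embeds in $\vnat$.
\end{thm}

\begin{proof}
If $p=2$, then $J\cong EE_8$ and $J^*=\frac12J$. If $p$ is odd, then $J^*=(1-h)^{-1}E$, and $(1-h)^2$ divides $p$ in $\ZZ[h]$. In both cases $J^*/J$ is a nondegenerate quadratic space over $\FF_p$, with form $q(v)=\frac12\la v,v\ra \bmod\ZZ$. The subspace ${\cal E}=E/J$ is totally singular and has half the dimension. Choose a totally singular complement $\cal F$.

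The isometry $h$ acts trivially on $E/J$, hence also on $J^*/E$. So $ha=a+\nu(a)$ for $a\in\cal F$, where $\nu:{\cal F}\to\cal E$ is linear. From $q(ha)=q(a)$ we get $\la\nu a,a\ra=0$. If $p$ is odd, then $\nu$ is bijective.

We choose a linear map $\b:{\cal F}\to\cal E$ with $\la\b a,a\ra=0$ for all $a$. For $p=2,5$ take $\b=0$. For $p=3$, identify the symplectic space $\cal F$, with form $3\la\nu a,b\ra$, with $\FF_9^2$, with form $Tr_{\FF_9/\FF_3}\det(a,b)$. Put $\b(a)=\nu(\zeta a)$ for a fixed $\zeta\in\FF_9\setminus\FF_3$. Then
\begin{equation}\label{beta}
\b(a)\notin\FF_3\,\nu(a)\quad\text{for } a\ne0\qquad(p=3).
\end{equation}

Define an overlattice $\L$ of $J^3$ by
\[
\L/J^3=\{(x+a,\,y+a,\,z+a)\mid a\in{\cal F},\ x,y,z\in{\cal E},\ x+y+z=\b(a)\}.
\]
On such an element $q$ takes the value $\la x+y+z,a\ra=\la\b a,a\ra=0$. The subspace has order $|{\cal E}|^3$. So $\L$ is even and unimodular of rank $24$. It contains $L_p\perp0$.

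Suppose that $\L$ has a root. If $a=0$, the root lies in one summand of $E^3$. The condition $x+y+z=0$ then puts it in $J$, against Lemma \ref{rootless}. So $a\neq0$, and all three coordinates of the root lie in $J^*\setminus E$.

If $p=2$, each coordinate has norm at least $1$, which is too large. If $p=5$, the norms in $J^*$ lie in $\frac25\ZZ$. A nonzero $v\in J^*$ has norm at least $\frac12$, since $(1-h)v$ is a nonzero vector of $E$. So each coordinate has norm at least $\frac45$, which is again too large.

If $p=3$, then $J^*$ has minimum norm $\frac23$, so the coordinates are minimal vectors in one coset of $E$. Apply $1-h$ and Lemma \ref{rootless}(iii): the root has the form $(h^iv,h^jv,h^kv)$. Write $v+J=x+a$. The defining condition of $\L$ now reads $\b(a)=3x+(i+j+k)\nu(a)$, which contradicts \eqref{beta}. Thus $\L$ is the Leech lattice.

For $p=2$ take $\s=-1$. For odd $p$ take $\s=(h,h,h^{p-2})$. This map leaves $a$ unchanged and adds $p\,\nu(a)=0$ to $x+y+z$, so it preserves $\L$. In all cases $\s$ is fixed point free of order $p$ and restricts to $\d$. The last claim follows from \eqref{XL} and Lemma \ref{lift}.
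\end{proof}

\begin{rem}
For $p=3$, both $E^3$ and $\L$ contain $Q\perp R$, where
\[
Q=\{(x,y,z)\in E^3\mid x+y+z=0\}\cong A_2\otimes E_8,\qquad R=\{(x,x,x)\}\cong\sqrt3E_8 .
\]
This is the situation of \cite[Theorem 1.5]{GL1}. Here the roots are removed by the field $\FF_9$.
\end{rem}

\section{A path for every node}\label{sec4}

\begin{proof}[Proof of Theorem \ref{mainA}]
If $h$ fixes a nonzero vector, then $V_M^{\hat h}$ has nonzero weight one space and does not embed.

Let $h$ be fixed point free. Since $V_M^{\hat h}\le V_M^{\hat h^k}$, we may replace $h$ by any fixed point free power. By (Q6) we may assume that its characteristic polynomial is one of
\[
\Phi_2^8,\quad\Phi_3^4,\quad\Phi_5^2,\quad\Phi_2^4\Phi_4^2,\quad
\Phi_2^2\Phi_3^2\Phi_6,\quad\Phi_2^2\Phi_4\Phi_8,\quad\Phi_3\Phi_9,
\]
and this polynomial determines its conjugacy class. By Lemma \ref{lift}, it suffices to find a good $\s$ and a $\s$-invariant $EE_8$-sublattice of $\L$ on which $\s$ has the given polynomial.

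Theorem \ref{glue} does this for the first three polynomials, since $M\le L_p$. For the other four, take $\pi\in O(\L)$ with the Frame shape shown below. These elements exist by (Q3).
\[
\begin{array}{l|l|c|c|c}
\text{Frame shape of }\pi&\text{polynomial of }\pi&t&\s&\sum a_k/k\text{ for }\s\\ \hline
2^28^4/1^44^2&\Phi_2^4\Phi_4^2\cdot\Phi_8^4&-\pi^4&\pi&-3\\
2^2\,3\;12^3/1^3\,4\;6^2&\Phi_2^2\Phi_3^2\Phi_6\cdot\Phi_4^2\Phi_{12}^3&-\pi^6&\pi&-2\\
2\;16^2/1^2\,8&\Phi_2^2\Phi_4\Phi_8\cdot\Phi_{16}^2&-\pi^8&\pi&-3/2\\
9\;18/1\;2&\Phi_6\Phi_{18}\cdot\Phi_3^2\Phi_9^2&\pi^9&\pi^2&-8/3
\end{array}
\]
In each row, $t$ is an involution whose negated space is the $8$-dimensional space belonging to the factor before the dot. By (Q3), its negated sublattice is isometric to $EE_8$. This sublattice is $\s$-invariant, $\s$ has the required polynomial on it, and $\s$ is good. This proves the first part.

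Now fix a node, and let $h$ be a Coxeter element of $K$. It is fixed point free because $K$ has rank $8$. Since $r$ is trivial on $K$, each reflection in a root of $K$ fixes $r$. So any lift $n\in N_G(T)$ of $h$ commutes with $r$. Then $n\otimes n$ restricts to a lift of $h$ on $V_M$, and it fixes $e$ and $e_r$. The class of the product is given by Lemma \ref{label}.
\end{proof}

\begin{prop}\label{half}
Embed $M$ in $\L$. For each of the nine nodes, the subgroup of $Aut(V_\L)$ which fixes $e$ and $e_r$ stabilizes $M$. It induces on $M$ exactly the rotation subgroup of $Weyl(K)$.
\end{prop}

\begin{proof}
Every automorphism $\varphi$ of $V_\L$ is a lift of an isometry of $\L$. If $\varphi$ fixes $e$, then by \eqref{et} it fixes $\o_M$. So it induces some $w\in O(M)$, and $\varphi(y_\a)=y_{w\a}$ for all roots $\a$. By (Q3), $\det w=1$. Moreover $\varphi$ fixes $e_r$ if and only if $w$ fixes $r$. As $G$ is simply connected, the stabilizer of $r$ in $W$ is $Weyl(K)$.

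Conversely, let $w\in Weyl(K)$ have determinant $1$, and let $n\in N_G(T)$ be a lift. By (Q3), some $\varphi\in Aut(V_\L)$ induces $w$ on $M$. On $V_M$, it differs from $n\otimes n$ by a character of $M$. This character extends to $\L$, so we can correct $\varphi$ to agree with $n\otimes n$ on $V_M$. Then $\varphi$ fixes $e$ and $e_r$.
\end{proof}

\section{Abelian subgroups with finite centralizer}\label{sec5}

Let $A\le G$ be abelian with finite centralizer. Then $A$ is finite and $\fg^A=0$. By (Q5), $A$ lies in one of seven maximal abelian subgroups, and each element of $A$ has one of the nine types.

\begin{prop}\label{dich}
Exactly one of the following holds.

{\rm(I)} $A$ contains a conjugate of $H_2$, $H_3$ or $H_5$, and has no element of type $4B$ or $6A$.

{\rm(II)} $A$ is conjugate to $H_4\cong\ZZ_4^3\times\ZZ_2^2$ or $H_6\cong\ZZ_6^3$, and has an element of type $4B$ or $6A$.

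\noindent The groups $H_2,H_3,H_5$ are elementary abelian. No group in case {\rm(I)} is isomorphic to $H_4$ or $H_6$.
\end{prop}

\begin{proof}
We exhibit the seven maximal groups and examine their subgroups.

\smallskip\noindent{\it Five groups in $N_G(T)$.}
Let $H_2^+$ be generated by the involutions of $T$ and a lift of $-1$. It is elementary abelian of order $2^9$. By their orders, $H_2^+$, $H_3$, $H_5$, $H_6$ are the maximal groups $\ZZ_2^9$, $\ZZ_3^5$, $\ZZ_5^3$, $\ZZ_6^3$.

The group $H_4$ has order $2^8$. Its squares include $\hat h^2\notin T$ and, by Lemma \ref{rootless}(iii), a nontrivial element of $T$. So $H_4$ is the maximal group $\ZZ_4^3\times\ZZ_2^2$. Its element $\hat h$ fixes no root and has trace $-4$ on $\ft$, so it has type $4B$. The elements of order $6$ in $H_6$ have type $6A$.

Suppose that $A$ lies in one of these five groups. The image of $A$ in $\la h\ra$ fixes no nonzero vector of $\ft$, so it is all of $\la h\ra$. The group $A\cap T$ consists of the characters trivial on some lattice $J'\ge(1-h)E$. If $J'$ had a root, the cyclic group $A/(A\cap T)$ would act without fixed vectors on the nonzero semisimple part of $\fg^{A\cap T}$. This is impossible \cite[Ch.~8]{Kac}. So $J'$ has no roots.

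For $m\ge3$, Lemma \ref{rootless}(ii) now gives $A=H_m$. For $m=2$, the subspace $J'/2E$ is totally singular. It lies in a maximal one, so $A$ contains a group $H_2$.

\smallskip\noindent{\it Two groups defined by codes.}
An involution $\theta$ of type $2B$ gives $\fg={\mathfrak{so}}_{16}\oplus S$, with $S$ a half-spin module. Its centralizer is the image of $Spin_{16}$, and $\theta$ is the image of $-1$. Let $\g_1,\dots,\g_{16}$ be the Clifford generators. For a self-dual binary code $C$ of length $16$, let $H(C)$ be the image in $G$ of the group of all $\pm\prod_{i\in c}\g_i$ with $c\in C$. It is abelian of order $2^8$. It is $\ZZ_2^8$ if $C$ is doubly even, and $\ZZ_4\times\ZZ_2^6$ otherwise.

Elements of $H(C)$ other than $1,\theta$ have trace $0$ on $S$. So each character which is nontrivial on $\theta$ occurs once in $S$. The characters which are trivial on $\theta$ are the cosets of $C$ in the even weight code. The vector $\g_i\g_j\in{\mathfrak{so}}_{16}$ affords the coset of the pair $\{i,j\}$. Hence the subgroups of $H(C)$ with finite centralizer are the annihilators of the even codes $C'\ge C$ which contain no pair.

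We use two codes. The first is $C_1=e_8\oplus e_8$, where $e_8$ is the extended Hamming code. For the second, split the coordinates into pairs $P_1,\dots,P_8$. Call $P_1,\dots,P_4$ the first half and $P_5,\dots,P_8$ the second. Let $c$ contain one point from each pair of the first half, and let $c'$ do the same for the second. Let $C_2$ be spanned by $c+P_5$, by $c'+P_1$, and by all $P_i+P_j$ with $i,j$ in the same half. Both codes are self-dual and contain no pair.

The group $H(C_2)\cong\ZZ_4\times\ZZ_2^6$ is maximal by (Q5). Its elements of order $4$ come from words of weight $6$ or $10$. They have trace $15+45-60=0$ on $\fg$, so they have type $4A$. The characters of $H(C_1)\cong\ZZ_2^8$ have multiplicity at most $4$ in $\fg$. A subgroup of $H_2^+$ acts on $\ft$ by a single character, so $H(C_1)$ is not conjugate into $H_2^+$. Hence it is maximal too.

Let $C$ be $C_1$ or $C_2$, and let $A\le H(C)$ be the annihilator of $C'$. We claim that $C'$ lies in an even code $C''$ without pairs, one of whose cosets contains eight pairs.

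Let $C=C_1$. An even word outside $C$ is congruent to a pair, unless both of its halves lie in nonzero even cosets of $e_8$. If $C'\ne C$, then $C'$ contains a word of the latter kind, and we take $C''=C'$. If $C'=C$, we adjoin one such word. Each nonzero even coset of $e_8$ contains four pairs. The two halves of the word therefore give eight pairs which are congruent modulo $C''$.

Let $C=C_2$, and put $w=P_1+P_5$. We check that $w$ plus any pair is congruent modulo $C$ to a pair. This is clear for the $P_i$. For a pair meeting $P_i$ and $P_j$ in different halves, use $w\equiv P_i+P_j$. For a pair meeting two different $P_i$ in the first half, use $w\equiv P_1+c$. The sum is then supported in the first half and is odd on exactly two of the $P_i$, so it reduces to a pair. The second half is symmetric. Thus $C''=C'+\la w\ra$ contains no pair, and $P_1,\dots,P_8$ are congruent modulo $C''$. This proves the claim.

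Let $B\le A$ be the annihilator of $C''$. Then $\fg^B=0$, and $B$ has a character $\psi$ of order $2$ whose eigenspace $\fg_\psi$ has dimension at least $8$. The algebra $\fg_\psi=\fg^{\ker\psi}$ is reductive, and $[\fg_\psi,\fg_\psi]\le\fg^B=0$. So it is a Cartan subalgebra, on which $B$ acts by $\pm1$. Therefore $B$ is conjugate into $H_2^+$, and it contains a conjugate of a group $H_2$.

\smallskip
We have now treated all seven maximal groups. Only $H_4$ and $H_6$ have elements of type $4B$ or $6A$, and neither is isomorphic to a subgroup of one of the other five.
\end{proof}

\section{The two exceptional groups}\label{sec6}

Throughout this section $m\in\{4,6\}$, $H=H_m$ and $U=U(H)$. An element of $H$ is {\it even} or {\it odd} according to the power of $h$ which it induces. Put
\[
N_1=\{(a,-a)\mid a\in F\},\qquad N_2=\{(a,a)\mid a\in F\}.
\]
Let $N=N_1\perp N_2$ if $m=4$, and $N=N_1$ if $m=6$. For a root $a\in F$ and $\a=(a,-a)$, we have two orthogonal Ising vectors
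\[
\o^\pm(\a)=\tfrac1{16}\a^2\pm\tfrac14(y_a+y_{-a}).
\]
The automorphism $\hat h\otimes1$ preserves $U$ and interchanges $N_1$ and $N_2$. We use it to define $\o^\pm(\a)$ for norm $4$ vectors $\a\in N_2$. We shall use the formula
\begin{equation}\label{jordan}
(\l\mu)\cdot(\kappa\rho)=\la\l,\kappa\ra\mu\rho+\la\l,\rho\ra\mu\kappa+\la\mu,\kappa\ra\l\rho+\la\mu,\rho\ra\l\kappa .
\end{equation}

\subsection{Some vectors of $U$}

\begin{lem}\label{inU}
$U$ contains $\o^\pm(\a)$ for all $\a\in N$ of norm $4$, and $\l\mu$ for all $\l,\mu\in\CC\otimes N$.
\end{lem}

\begin{proof}
Let $a\in F$ be a root and $\a=(a,-a)$. The character $t(x)=(-1)^{\la a,x\ra}$ lies in $D$, because $ha=-a$. A direct calculation from \eqref{et} gives the usual $2A$-relation
\[
e\cdot e_t=\tfrac14(e+e_t-\o^+(\a)).
\]
(Put $Z=\frac12(e-e_t)$. Each of $\pm a$ is an ordered sum of two roots with $t=-1$ in $56$ ways, and each root orthogonal to $a$ is such a sum in $24$ ways. This gives $Z\cdot Z=\frac38(e+e_t)+\frac18\o^+(\a)$.) So $\o^+(\a)\in U$. If $\a,\b\in N_1$ have norm $4$ and $\la\a,\b\ra=-2$, then
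\[
\o^+(\a)\cdot\o^+(\b)=\tfrac14(\o^+(\a)+\o^+(\b)-\o^-(\a+\b)).
\]
As $F$ is $A_2$ or $D_4$, we obtain all $\o^\pm(\a)$ for $N_1$, and then also for $N_2$. The vectors $\a^2=8(\o^+(\a)+\o^-(\a))$ span the symmetric squares of $\CC\otimes N_1$ and $\CC\otimes N_2$. This finishes the case $m=6$.

Let $m=4$. By \eqref{jordan}, it remains to find one product $ab\in U$ with nonzero $a\in\QQ\otimes N_1$ and $b\in\QQ\otimes N_2$. For $\kappa\in L_4$ put $[\kappa]=\sum_{l=0}^3\hat\d^{\,l}e^\kappa$. Note that $\hat\d^4=1$ on $V_{L_4}$. We ignore nonzero scalar factors.

Let $\xi=(u,v)$ be a root of $E$ with $u,v$ units of $\cal O$. The units congruent to $v$ modulo $2\cal O$ are $\pm v$, and likewise for $u$. It follows that the roots in $\xi+J$ are the four vectors $h^l\xi$. So by \eqref{et},
\[
[(\xi,-\xi)]=\sum_{t\in D}t(\xi)^{-1}e_t\in U .
\]
Applying $\hat h\otimes1$ gives $[(h\xi,-\xi)]\in U$.

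Take $\xi=(1,1)$ and $\eta=(s,s)$, where $s=\frac12(1+\bi+\bj+\bk)$. Put $\l=(\xi,-\xi)$ and $\mu=(h\eta,-\eta)$. Since $(1+\bi)s=\bi+\bk$, we have
\[
\la\l,\d^l\mu\ra=\la1,\bi^l(\bi+\bk)\ra=0,\,-1,\,0,\,1\qquad\text{for } l=0,1,2,3 .
\]
Hence $[\l]_{(0)}[\mu]=[\kappa]$, where $\kappa=\l+\d\mu$ has norm $6$. So $[\kappa]\in U$, and in the same way $[-\kappa]\in U$.

Let $a$ and $b$ be the projections of $\l$ and $\d\mu$ to $\ker(\d+1)=\QQ\otimes N$. They have norm $2$, with $a\in\QQ\otimes N_1$ and $b\in\QQ\otimes N_2$. The vector $\kappa-a-b$ is nonzero and $\d^2$ negates it, so the four vectors $\d^l\kappa$ are distinct. Their sum is zero. The weight $2$ vector $y=[\kappa]_{(3)}[-\kappa]$ of $U$ is therefore a nonzero multiple of $\sum_l(\d^l\kappa)^2$, plus multiples of vectors $e^\rho$ with $\rho=\d^l\kappa-\d^{l'}\kappa$ of norm $4$.

The projection of such a $\rho$ to $\QQ\otimes N$ is $0$ or $\pm2(a+b)$. The latter has norm $16$, so the projection is $0$. Also $\sum_l(\d^l\kappa)^2$ is $4(a+b)^2$ plus products of vectors orthogonal to $N$. By \eqref{jordan}, $b^2\cdot(a^2\cdot y)$ is a nonzero multiple of $ab$.
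\end{proof}

\subsection{Passing to the Leech lattice}

For the rest of this section we suppose that $\iota:U\to\vnat$ is an embedding.

\begin{lem}\label{toleech}
After composing $\iota$ with an element of $\MM$, we have $\iota U\le V_\L^+$, and there is an isometric embedding $\l\mapsto\bar\l$ of $N$ in $\L$ with the following properties.

{\rm(i)} For even $g\in H$, the vector $\iota e_g$ is supported at an $EE_8$-sublattice $M_g$ containing $\bar N_1$.

{\rm(ii)} Let $m=4$. Then $M_g\perp\bar N_2$ for even $g$. For odd $g$, the vector $\iota e_g$ is supported at an $EE_8$-sublattice $M_g$ which contains $\bar N_2$ and is orthogonal to $\bar N_1$.
\end{lem}

\begin{proof}
Fix $\a\in N_1$ of norm $4$. By (Q1), we may assume that $\iota\o^\pm(\a)$ are the vectors $\o^\pm(\bar\a)$ of $V_\L^+$, for some $\bar\a\in\L$ of norm $4$. By (Q2), $\tau_{\o^+(\a)}\tau_{\o^-(\a)}$ is trivial on $U$, while the corresponding product on $\vnat$ has fixed subVOA $V_\L^+$. So $\iota U\le V_\L^+$.

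We have $\iota(\a^2)=\bar\a^2$. Multiplication by $\frac18\bar\a^2$ acts on $e^\kappa$ as $\frac18\la\bar\a,\kappa\ra^2$, which is never $1$. So its $1$-eigenspace in the weight $2$ space of $V_\L^+$ consists of the products $\bar\a\rho$ with $\rho\perp\bar\a$.

For $\g\in\CC\otimes N$ orthogonal to $\a$, we can therefore define $\bar\g\perp\bar\a$ by $\iota(\a\g)=\bar\a\bar\g$. Comparing inner products gives $\la\bar\g,\bar\g\ra=\la\g,\g\ra$. Squaring with \eqref{jordan} gives $\iota(\g^2)=\bar\g^2$. We thus get a linear isometry $\l\mapsto\bar\l$ of $\CC\otimes N$ into $\CC\otimes\L$, with $\iota(\l^2)=\bar\l^2$ for all $\l$.

Let $\b\in N$ have norm $4$. Then $\iota\o^+(\b)+\iota\o^-(\b)=\frac18\bar\b^2$. By (Q2), the component of an Ising vector of $V_\L^+$ in the symmetric square of $\CC\otimes\L$ is a real positive semidefinite tensor of rank $1$ or $8$. Here two of them add up to a tensor of rank $1$. It follows that $\bar\b\in\L$ and that $\{\iota\o^\pm(\b)\}=\{\o^\pm(\bar\b)\}$. Hence $\bar N\le\L$.

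Let $g$ be even, and let $\b=(b,-b)$ for a root $b\in F$. The element $g$ acts on $E_b$ and $E_{-b}$ by inverse scalars. These scalars are equal, since $g$ commutes with $\hat h$, and so they are $\pm1$. Therefore $(e_g,\o^+(\b)-\o^-(\b))\ne0$, which means that $e^{\bar\b}$ occurs in $\iota e_g$. This holds for all roots $b$ of $F$, so (i) follows from (Q2).

Let $m=4$ and $\b\in N_2$. For even $g$, the lattice supporting $e_g$ is orthogonal to $N_2$. So $(\iota e_g,\bar\b^2)=(e_g,\b^2)=0$, and $\bar\b\perp M_g$. Applying $\hat h\otimes1$ to $e_g$ and to the $\o^\pm(\b)$ gives the statements for odd $g$.
\end{proof}

We record two consequences of Lemma \ref{basic}. Two Ising vectors of $V_\L^+$ supported at the same $EE_8$-lattice differ by a character of order at most $2$. So their inner product is $2^{-2}$, $2^{-5}$ or $0$. Two Ising vectors with orthogonal supports have inner product $0$. Comparing with the table in Section \ref{sec2}, we get:
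\begin{equation}\label{distinct}
\text{if $g^{-1}k$ has order $3$ or $4$, then $M_g\ne M_k$, and $M_g\not\perp M_k$.}
\end{equation}

\subsection{The group $\ZZ_4^3\times\ZZ_2^2$}

\begin{lem}\label{two}
Let $s\ne t$ be involutions in $O(\L)$ whose negated spaces are $S\perp Y$ and $S\perp Y'$, where $S$, $Y$, $Y'$ have dimension $4$. Then $Y\perp Y'$.
\end{lem}

\begin{proof}
Let $d\ge4$ be the dimension of the intersection of the negated spaces. The product $st$ fixes this intersection and the orthogonal complement of their sum. So it fixes a space of dimension $8+2d\ge16$. By (Q3), $st$ is an involution and $d=4$. Thus $s$ and $t$ commute, and their negated spaces meet exactly in $S$. The claim follows.
\end{proof}

\begin{prop}\label{no4}
$U(H_4)$ does not embed in $\vnat$.
\end{prop}

\begin{proof}
Let $S_1,S_2$ be the real spans of $\bar N_1,\bar N_2$. By Lemma \ref{rootless}(iii), there are $g_1,\dots,g_4\in D$ such that $g_i^{-1}g_j$ has order $4$ for $i\ne j$. By Lemma \ref{toleech}, $M_{g_i}$ spans a space $S_1\perp Y_i$ with $Y_i\perp S_2$. By \eqref{distinct} and Lemma \ref{two}, the $Y_i$ are mutually orthogonal. So
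\[
\RR\otimes\L=S_1\perp S_2\perp Y_1\perp Y_2\perp Y_3\perp Y_4 .
\]
Put $t_i=t_{M_{g_i}}$. The element $-t_1t_2t_3t_4\,t_i$ of $O(\L)$ is an involution with negated space $S_2\perp Y_i$.

Let $k\in H$ be odd. Then $M_k$ spans a space $S_2\perp Y$ with $Y\perp S_1$. By Lemma \ref{two}, for each $i$ we have $Y=Y_i$ or $Y\perp Y_i$. As $Y\ne0$, we have $Y=Y_i$ for some $i$. Then $M_k\perp M_{g_j}$ for $j\ne i$. But $g_j^{-1}k$ is odd, so it has order $4$. This contradicts \eqref{distinct}.
\end{proof}

\subsection{The group $\ZZ_6^3$}

\begin{prop}\label{no6}
$U(H_6)$ does not embed in $\vnat$.
\end{prop}

\begin{proof}
Let $B\cong\ZZ_3^3$ be the Sylow $3$-subgroup of $H$. Its elements are even. For $g\in B$ put $t_g=t_{M_g}$. These $27$ involutions are distinct, by \eqref{distinct}. By Lemma \ref{basic} and (Q2),
\[
t_gt_kt_g=t_{g^{-1}k^{-1}}=t_kt_gt_k .
\]
So for $g\ne k$, the group $\la t_g,t_k\ra$ is $Sym_3$. Suppose that its sign representation occurs $d$ times in $\RR\otimes\L$. Then its $2$-dimensional representation occurs $8-d$ times, and $t_gt_k$ has trace $3d$. We have $d\ge2$, because $\bar N_1\le M_g\cap M_k$. We have $d\le2$ by (Q3). Thus $d=2$.

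Let $p_g$ be the restriction of $\frac12(1-t_g)$ to the orthogonal complement of $\bar N_1$. It is a projection of rank $6$. For $g\neq k$, each of the six $2$-dimensional summands contributes $\frac14$ to $\tr(p_gp_k)$. So the operator $\Sigma=\sum_{g\in B}p_g$ satisfies
\begin{equation}\label{traces}
\tr\,\Sigma=27\cdot6=162,\qquad \tr\,\Sigma^2=162+27\cdot26\cdot\tfrac32=1215 .
\end{equation}

Let ${\cal G}=\la t_g\mid g\in B\ra$. By conjugation it permutes the $t_g$ transitively, as the group $3^3{:}2$, and the kernel $Z$ of this action is central. Let ${\cal G}_0$ be the subgroup of index $2$ with ${\cal G}_0/Z\cong3^3$. The operator $\Sigma$ commutes with $\cal G$. On a complex irreducible constituent of dimension $n$, on which each $p_g$ has rank $\ell$, it acts as the scalar $27\ell/n$.

If the constituent is reducible under ${\cal G}_0$, then $t_g$ interchanges two summands, and $\ell=n/2$. Otherwise $n$ divides $|{\cal G}_0:Z|=27$ and $n^2\le27$, so $n\le3$. Every eigenvalue of $\Sigma$ is therefore $0$ or at least $9$. This gives
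\[
\tr\,\Sigma^2\ge9\,\tr\,\Sigma=1458,
\]
which contradicts \eqref{traces}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{mainB}]
Conjugate subgroups give isomorphic VOAs, because $g\otimes g$ fixes $e$. In case (I) of Proposition \ref{dich}, we may assume $H_p\le A$ for some $p\in\{2,3,5\}$. Then $U(A)\le X(A)\le X(H_p)$, so all five conditions hold by Theorem \ref{glue}. In case (II), conditions (d) and (e) fail. Condition (b) fails by Propositions \ref{no4} and \ref{no6}, and hence so does (a). Finally (c) fails, since an elementary abelian group with finite centralizer is in case (I), so that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainC}]
For the five abelian groups, $U(\Gamma)$ embeds by Theorem \ref{mainB}. The group $2^{5+10}$ is $C_G(H_2)$; see \cite{Gr}. In this case $U(\Gamma)\le X(H_2)$, and each element of $\Gamma$ generates with $H_2$ an abelian group with finite centralizer. So in all cases every element of $\Gamma$ has one of the nine types, and Lemma \ref{label} applies. The map $g\mapsto x_g$ is injective by \eqref{eg} and (Q1).

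The two remaining finite maximal abelian subgroups are $H_4$ and $H_6$. If $A$ is infinite, then $U(A)$ has infinitely many Ising vectors, whereas $\vnat$ has finitely many by (Q1).
\end{proof}

\appendix
\section{Quoted results}

\noindent{\bf(Q1)} \cite{Co,Mi,Ho}. The map $u\mapsto\tau_u$ is a bijection from the Ising vectors of $\vnat$ onto the class $2A$. The Monster has nine orbits on ordered pairs $(u,v)$ of Ising vectors, one for each class of $\tau_u\tau_v$. For the classes $1A$, $2A$, $3A$, $4A$, $5A$, $6A$, $4B$, $2B$, $3C$, the values of $2^{10}(u,v)$ are $256$, $32$, $13$, $8$, $6$, $5$, $4$, $0$, $4$.

\medskip\noindent{\bf(Q2)} \cite{LS}. Let $\theta$ be the standard lift of $-1$ to $V_\L$. Every Ising vector of $V_\L^+$ has one of two forms.

The first form is $\o^\pm(\a)=\frac1{16}\a^2\pm\frac14(e^\a+\theta e^\a)$, with $\a\in\L$ of norm $4$. The product $\tau_{\o^+(\a)}\tau_{\o^-(\a)}$ on $\vnat$ has fixed subVOA $V_\L^+$. On any lattice VOA, the two involutions $\tau_{\o^\pm(\a)}$ coincide.

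The second form is $\frac1{16}\o_{M'}+\frac1{32}\sum_\a\pm e^\a$, where $M'\le\L$ is isometric to $EE_8$, the sum runs over its norm $4$ vectors, and the signs are given by a character of $M'$. Such a vector is said to be {\it supported at} $M'$. Its Miyamoto involution induces $t_{M'}$ on $\L$.

\medskip\noindent{\bf(Q3)} \cite{Atlas,CS,Ko}. A nonidentity element of $O(\L)$ which fixes a space of dimension at least $16$ is an involution of trace $8$. The negated sublattice of such an involution is isometric to $EE_8$. The stabilizer of an $EE_8$-sublattice induces on it the rotation subgroup of $W$. An element of order $3$ has trace at most $6$. There are elements with the Frame shapes
\[
2^28^4/1^44^2,\qquad 2^2\,3\;12^3/1^3\,4\;6^2,\qquad 2\;16^2/1^2\,8,\qquad 9\;18/1\;2 .
\]
Here the shape $\prod k^{a_k}$ stands for the characteristic polynomial $\prod(x^k-1)^{a_k}$. These four shapes are also in Tuite's list \cite{Tu}.

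\medskip\noindent{\bf(Q4)} \cite{Ca}. Let $\s\in O(\L)$ be fixed point free with $\sum a_k/k<0$. The cyclic orbifold of $V_\L$ by a lift $\hat\s$ is isomorphic to $\vnat$. In particular $V_\L^{\hat\s}$ embeds in $\vnat$. The cases of prime order were proved earlier in \cite{FLM,CLS,ALY}.

\medskip\noindent{\bf(Q5)} \cite{DE}. Up to conjugacy, $E_8(\CC)$ has seven maximal abelian subgroups which are finite. They are isomorphic to
\[
\ZZ_2^9,\quad\ZZ_2^8,\quad\ZZ_3^5,\quad\ZZ_5^3,\quad\ZZ_6^3,\quad\ZZ_4^3\times\ZZ_2^2,\quad\ZZ_4\times\ZZ_2^6 .
\]
Each of their elements has semisimple centralizer, and so has one of the nine types.

\medskip\noindent{\bf(Q6)} \cite{Car}. The group $W$ has $30$ classes of fixed point free elements, and they have distinct characteristic polynomials. In $18$ classes some power is $-1$. The other twelve polynomials are listed below, grouped by a fixed point free power.
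\[
\begin{array}{l|l}
\text{polynomials}&\text{polynomial of a power}\\ \hline
\Phi_3^4,\quad\Phi_{15},\quad\Phi_3^2\Phi_6^2,\quad\Phi_3^2\Phi_{12},\quad\Phi_6^2\Phi_{12}&\Phi_3^4\\
\Phi_2^4\Phi_4^2,\quad\Phi_2^2\Phi_4^2\Phi_6,\quad\Phi_2^2\Phi_6\Phi_{12}&\Phi_2^4\Phi_4^2\\
\Phi_5^2,\quad\Phi_2^2\Phi_3^2\Phi_6,\quad\Phi_2^2\Phi_4\Phi_8,\quad\Phi_3\Phi_9&\text{the same}
\end{array}
\]

\end{document}
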